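\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\fA{{\mathfrak A}}
\newcommand\fM{{\mathfrak M}}
\newcommand\fg{{\mathfrak g}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\Op{\operatorname{Op}}
\newcommand\WF{\operatorname{WF}}
\newcommand\End{\operatorname{End}}

\begin{document}
\title[Egorov's theorem on singular foliations]{Egorov's theorem for
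transversally elliptic operators on singular foliations and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Egorov's theorem for transversally elliptic operators on a
compact manifold with a singular foliation, under a hypothesis on the
transverse part of the principal symbol alone. For regular foliations this
hypothesis is strictly weaker than those used before, and we show that it
is also necessary. We obtain Sobolev regularity of the remainder up to a
sharp threshold.
\end{abstract}
\maketitle

\section*{Introduction}
By Egorov's theorem \cite{Eg}, the unitary group of a first order
self-adjoint operator with scalar principal symbol normalizes the algebra
of pseudodifferential operators. Kordyukov \cite{K05} found an analogue for
the leaf space of a compact manifold $M$ with a regular foliation $\cF$.
Let $D$ be a first order self-adjoint transversally elliptic operator and
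$\langle D\rangle=(D^2+I)^{1/2}$. Suppose that the principal symbol of
$D^2$ is scalar on all of $T^*M\setminus0$ and holonomy invariant on the
conormal bundle. Then conjugation by $e^{it\langle D\rangle}$ preserves the
transverse classes $\Psi^{m,-\infty}(M,\cF,E)$ of \cite{K97}, modulo
operators that are smoothing in the scale defined by $D$. The evolution of
symbols was computed in \cite{K05} for scalar operators with zero
subprincipal symbol. It was extended to vector bundles and arbitrary
subprincipal symbols in \cite{K07}, with the help of ideas from \cite{JS}.
The theorem of \cite{K07} is the most general one known to us. It still
requires a regular foliation and a scalar principal symbol.

Here we go beyond these results in three ways.

First, $\cF$ may be any singular foliation in the sense of Androulidakis
and Skandalis \cite{AS}. Its conormal set need not be a manifold, so the
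composition theorem for Fourier integral operators, on which \cite{K05}
rests, does not apply. We construct the transverse calculus in this
generality and prove its invariance by another method
(Theorem~\ref{t:main}).

Second, the symbol of $D^2$ need only be scalar and invariant modulo the
ideal generated by the foliation. For a regular foliation this is a
condition on the conormal bundle only. The evolution of symbols is then a
symmetric hyperbolic system on the holonomy groupoid, which in general does
not come from a flow. For all regular foliations, and for some singular
ones, the condition is necessary as well as sufficient
(Theorem~\ref{t:converse}).

Third, the remainder maps $H^{-s}$ to $H^s$ whenever the exponential growth
rate of $e^{itD}$ in $H^s$ is less than $1$, which is always so for small
$s>0$. The constant $1$ cannot be increased. In particular, the remainder
need not have a smooth kernel, even under the assumptions of \cite{K05}.

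Several ingredients have precedents. The regular calculus goes back to
Guillemin and Sternberg \cite{GS}. Integrals of pseudodifferential
operators against a Lie group of quantized canonical transformations were
studied by Savin, Schrohe and Sternin \cite{SSS}, who also related them to
foliations. We replace the group by families modelled on the path holonomy
bi-submersions of \cite{AS}, and compare such families by Moser's homotopy
method \cite{Mo}. Our module $\fM$ is akin to the test modules of
\cite{HMV}. For the symbol of a metric, our invariance condition is the one
by which Nahari and Strobl \cite{NS} characterize their singular Riemannian
foliations. Hyperbolic systems along the leaves of an involutive manifold
are familiar from conical refraction \cite{MU}. The plan of comparing
$\langle D\rangle$ with an elliptic operator through Duhamel's formula is
taken from \cite{K05}.

\tableofcontents

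\section{Preliminaries and main results}

\subsection{Transverse calculus on a singular foliation}
Let $M$ be a closed connected manifold and $E$ a Hermitian vector bundle on
it. Operators act on $E$-valued half-densities. We write $H^s$ for the
Sobolev spaces, $\Psi^m$ for the classical pseudodifferential operators of
order $m\in\RR$, $\sigma$ for the principal symbol, and
$\pi:\tilde T^*M=T^*M\setminus0\to M$ for the projection.

A \emph{singular foliation} is a finitely generated $C^\infty(M)$-module
$\cF$ of real vector fields that is closed under brackets. Fix generators
$X_1,\dots,X_d$. On the open dense set $M_{\rm reg}$ where their rank is
locally constant they define an ordinary foliation. We call $\cF$
\emph{regular} if $M_{\rm reg}=M$. Put
\[
\ell_j(\nu)=\langle\nu,X_j\rangle,\qquad
N=\{\nu\in\tilde T^*M:\ell_1(\nu)=\dots=\ell_d(\nu)=0\}.
\]
Let $\cI$ be the set of sums $\sum\ell_jc_j$ with
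$c_j\in C^\infty(\tilde T^*M,\End\pi^*E)$. Functions are regarded as scalar
sections. Then $\{\ell_j,\ell_k\}\in\cI$. Membership in $\cI$ is a local
condition, which is vacuous off $N$. If an element of $\cI$ is homogeneous,
Hermitian or scalar, its coefficients $c_j$ can be chosen so too.

Let $T_j$ be the derivative along $X_j$ defined by a Hermitian connection
on $E$ and the Lie derivative of half-densities. It is skew-adjoint and
$\sigma(T_j)=i\ell_j$. The operators $e^{\tau T_j}$, $\tau\in\RR$, generate
a group $\Gamma$ of unitary operators covering leaf preserving
diffeomorphisms. Put
\[
\fM=\{Q\in\Psi^1:\sigma(Q)\in\cI\}
=\Big\{\sum_{j=1}^dT_jC_j+C_0:\ C_0,\dots,C_d\in\Psi^0\Big\},
\]
and let $\fg$ consist of the skew-adjoint elements of $\fM$ with scalar
principal symbol. A family in $\fM$ or in $\fg$ is called \emph{smooth} if
the $C_j$ can be chosen to be smooth families in $\Psi^0$.

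An \emph{admissible family} on an open set $\Omega\subset\RR^n$ is a
product
\[
U(u)=e^{Y_1(u)}\cdots e^{Y_k(u)},\qquad u\in\Omega,
\]
where the $Y_i$ are smooth families in $\fg$. It is \emph{leafwise} if each
$Y_i(u)$ is a smooth real function of $u$ times one of the $T_j$. The
logarithmic derivatives $Z_j=U^{-1}\partial_{u_j}U$ are smooth families in
$\fg$ (Lemma~\ref{l:conj}). We call $U$ \emph{full} if each of the
operators $Q=T_1,\dots,T_d$ can be written as
\begin{equation}\label{e:expand}
Q=\sum_{j=1}^nZ_j(u)C_j(u)+C_0(u),\qquad u\in\Omega,
\end{equation}
with smooth families $C_j$ in $\Psi^0$. Every smooth family $Q$ in $\fM$
then has such an expansion. If $Q$ is skew-adjoint, we can and will take
$\sigma(C_1),\dots,\sigma(C_n)$ Hermitian, by passing to Hermitian parts
and changing $C_0$.

\begin{ex}
Let $U_\circ(u)=e^{u_1T_1}\cdots e^{u_dT_d}$ and
$\sigma(Z_j)=i\zeta_j$. We have $\zeta(u)=g(u)\ell$ for a smooth real
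matrix $g$, homogeneous of degree $0$, and $\zeta(0)=\ell$. Thus
$\zeta(u)=(1+g(u)-g(0))\ell$, and the matrix in parentheses is invertible
for small $u$. We fix $r>0$ such that $U_\circ$ is full on $|u|<3r$.
\end{ex}

\begin{defn}
The class $\Psi^{m,-\infty}=\Psi^{m,-\infty}(M,\cF,E)$ is the set of finite
sums of operators
\[
\Op_U(B)=\int_\Omega U(u)B(u)\,du,\qquad B\in C_c^\infty(\Omega,\Psi^m),
\]
where $U$ is full and leafwise. A family $K(z)$ in this class is
\emph{smooth} if, on each compact box of parameters $z$, it is a finite sum
$\sum\Op_{U_i}(B_i(z))$, where $U_i$ does not depend on $z$ and $B_i$ is
smooth in $(z,u)$ with compact support.
\end{defn}

Suppose for a moment that $\cF$ is regular. We use foliated coordinates
$(x,y)\in\RR^p\times\RR^q$, with plaques $y={\rm const}$, dual coordinates
$(\xi,\eta)$, and unitary trivializations of $E$. Two charts are
\emph{compatible} if the identity map in $y$ is realized by holonomy
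between them. An \emph{elementary operator} acts between compatible charts,
has compactly supported kernel, and has the form
\begin{equation}\label{e:elem}
Kf(x,y)=(2\pi)^{-q}\int e^{i(y-y')\eta}k(x,x',y,\eta)f(x',y')
\,dx'dy'd\eta
\end{equation}
with a classical symbol $k$ of order $m$. The class used in
\cite{K97,K05,K07} consists of finite sums of elementary and smoothing
operators. The leading terms $k_m|dx|^{1/2}|dx'|^{1/2}$ define the
principal symbol $\sigma(K)$, a homogeneous section over the groupoid
$G_{\cF_N}=G\times_MN$, where $G$ is the holonomy groupoid
\cite[\S1.1]{K05}. The local coordinates on $G_{\cF_N}$ are
$(x,x',y,\eta)$.

\begin{prop}\label{p:class}
\textup{(1)} The class $\Psi^{m,-\infty}$ contains $\Op_U(B)$ for every
full admissible family $U$. Hence it does not depend on the generators or
on the connection.

\textup{(2)} If $\cF$ is regular, it coincides with the class of
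\cite{K97}.
\end{prop}

\subsection{Basic symbols and the transport equation}
An operator $D\in\Psi^1$ is \emph{transversally elliptic} if $\sigma(D)$ is
invertible on $N$.

\begin{defn}
A homogeneous Hermitian section $a$ of $\End\pi^*E$ is \emph{basic} if
there is a real function $\bar a$, homogeneous of the same degree, such
that
\[
a-\bar a\in\cI,\qquad \{\bar a,\ell_j\}\in\cI\quad(j=1,\dots,d).
\]
\end{defn}

If $\cF$ is regular, $\cI$ consists of all sections vanishing on $N$. So
$a$ is basic exactly when $a|_N$ is scalar and holonomy invariant.

\begin{ex}
Let $(M,g,\cF)$ be a singular Riemannian foliation in the sense of
\cite{NS}: for $X\in\cF$, the Lie derivative of $g^{-1}$ along $X$ is a sum
of symmetric products with one factor in $\cF$. Every isometric Lie group
action gives an example. Then $|\nu|_g^2$ is basic. So $\sigma(D^2)$ is
basic for every Dirac type operator $D$, whether equivariant or not.

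If $D$ is transversally elliptic with $\sigma(D^2)$ basic, the same is true
of $D+Q$ for every self-adjoint $Q\in\fM$. Such a perturbation usually
destroys the property that $\sigma(D^2)$ is scalar.
\end{ex}

Let $\cF$ be regular, and let $D$ be self-adjoint and transversally
elliptic with $a=\sigma(D^2)$ basic. In a foliated chart
$a(x,y,0,\eta)=h(y,\eta)^2$ with a scalar $h>0$. Let $a_{sub}$ be the
subprincipal symbol of $D^2$ in this chart. Define matrix functions of
$(x,y,\eta)$ by
\[
v_j=\frac{\partial_{\xi_j}a}{2h}\Big|_{\xi=0},\qquad
c=\frac12\sum_j\partial_{x_j}v_j+\frac{i\,a_{sub}}{2h}\Big|_{\xi=0}.
\]
Let $v_j'$, $c'$ be the corresponding functions of $(x',y,\eta)$ in a
compatible chart. The \emph{transport equation} on $G_{\cF_N}$ is
\begin{equation}\label{e:transport}
\partial_tk=H_hk+\sum_{j=1}^p\big(v_j\,\partial_{x_j}k
+(\partial_{x_j'}k)\,v_j'\big)+ck+k(c')^*,
\end{equation}
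where $H_h=\partial_\eta h\cdot\partial_y-\partial_yh\cdot\partial_\eta$.
We will see that it is independent of the charts. The $v_j$ are Hermitian,
so this is a symmetric hyperbolic system. When $a$ is scalar, it reduces to
transport along the transverse bicharacteristic flow, as in
\cite{K05,K07}.

\begin{ex}
Foliate $\TT^3$ by the tori $y={\rm const}$. Let $E=\CC^2$ and
$D=D_y+\Sigma$, where $\Sigma=\sigma_1D_{x_1}+\sigma_2D_{x_2}$, the
$\sigma_j$ are Pauli matrices, and $D_x=-i\partial_x$. The symbol
$a=\eta^2+|\xi|^2+2\eta(\xi_1\sigma_1+\xi_2\sigma_2)$ is basic, but it is
not scalar in any neighborhood of $N$. Regard $k(y,\eta)$ as an integral
operator on $\TT^2$. For $\eta>0$ the solution of \eqref{e:transport} is
$e^{it\Sigma}k(y+t,\eta)e^{-it\Sigma}$. Thus the symbol spreads along the
leaves according to the Dirac equation.
\end{ex}

\subsection{Egorov's theorem}
Let $D\in\Psi^1$ be formally self-adjoint. It is essentially self-adjoint,
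and $e^{itD}$ is bounded in every $H^s$ (see Section~\ref{s:calc}). Put
\[
\Phi_t(K)=e^{it\langle D\rangle}Ke^{-it\langle D\rangle},\qquad
\omega(s)=\inf\Big\{\omega:\ \sup_te^{-\omega|t|}
\|e^{itD}\|_{H^s\to H^s}<\infty\Big\}.
\]
By interpolation, $\omega(s)\le s\,\omega(1)$ for $0\le s\le1$. So
$\omega(s)<1$ for all small $s\ge0$.

For $s\ge0$, let $\cR_s$ be the space of operators $R$ such that $D^jRD^k$
is of trace class from $H^{-s}$ to $H^s$ for all integers $j,k\ge0$, with
these trace norms as seminorms. The largest of these spaces, $\cR_0$, is
the remainder class $\cL^1(\cH^{-\infty},\cH^\infty)$ of \cite{K05}. Here
$\cH^\infty=\bigcap_k\operatorname{Dom}D^k$. When $K$ has positive order,
$\Phi_t(K)$ below is understood as an operator on $\cH^\infty$.

\begin{thm}\label{t:main}
Let $\cF$ be a singular foliation on $M$. Let $D\in\Psi^1$ be formally
self-adjoint and transversally elliptic, and suppose that $\sigma(D^2)$ is
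basic.

\textup{(1)} For every $K\in\Psi^{m,-\infty}$ there is a smooth family
$K(t)$, $t\in\RR$, in $\Psi^{m,-\infty}$ such that $\Phi_t(K)-K(t)$ is a
smooth family in $\cR_s$ for each $s\ge0$ with $\omega(s)<1$. The maps
$K\mapsto K(t)$ form a one-parameter group and preserve sums, products and
adjoints.

\textup{(2)} If $\cF$ is regular, then $k(t)=\sigma(K(t))$ solves
\eqref{e:transport} with $k(0)=\sigma(K)$. It is the only smooth solution
that is homogeneous of degree $m$ and, for bounded $t$, supported over a
compact subset of $G$.
\end{thm}

\begin{rem}
For singular $\cF$, the evolution modulo $\Psi^{m-1,-\infty}$ is given by a
symmetric hyperbolic system for the amplitude $\sigma(B)$; see
Proposition~\ref{p:ampl}. In that case we do not identify
$\Psi^{m,-\infty}/\Psi^{m-1,-\infty}$ with a space of sections over a
groupoid.
\end{rem}

\begin{prop}\label{p:sharp}
Theorem~\ref{t:main} becomes false if $\omega(s)<1$ is replaced by
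$\omega(s)<1+\varepsilon$ with any $\varepsilon>0$. This happens already
for a scalar differential operator and a fibration over the circle.
\end{prop}

\subsection{Noncommutative geodesic flow and the converse theorem}
Let $\fA$ be the norm closure of $\Psi^{0,-\infty}$ among bounded operators
in $L^2$. It is a $C^*$-algebra containing the ideal $\cK$ of compact
operators. For the foliation by points and a line bundle,
$\fA/\cK=C(S^*M)$. When $\Phi_t$ preserves $\fA$, the induced group on
$\fA/\cK$ is a noncommutative geodesic flow in the spirit of
\cite{Co,K05}.

Call $\cF$ \emph{reduced} if $\cI$ contains every smooth function vanishing
on $N\cap T^*M_{\rm reg}$. Regular foliations are reduced. So is the
foliation generated by one vector field with nondegenerate zeros, if
$\dim M\ge2$. Indeed, $d\ell_1\ne0$ on $\tilde T^*M$ in that case, and the
fibers over the zeros are nowhere dense in the hypersurface $N$.

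\begin{thm}\label{t:converse}
Let $D\in\Psi^1$ be formally self-adjoint and transversally elliptic.
Consider the conditions:
\begin{enumerate}
\item[(a)] $\sigma(D^2)$ is basic;
\item[(b)] $\Phi_t(\fA)=\fA$ for all $t\in\RR$;
\item[(c)] $\Phi_t(\fA)\subset\fA$ for all $t$ in some nonempty open
interval;
\item[(d)] $t\mapsto\Phi_t(K)$ is norm continuous for every $K\in\fA$.
\end{enumerate}
For any singular foliation, each condition implies the next. If $\cF$ is
reduced, in particular if it is regular, all four are equivalent.
\end{thm}

\section{Proof of the main theorem}

\subsection{Properties of the calculus}\label{s:calc}
We use the following standard facts, with smooth dependence on parameters.

(F1) If $Y(\tau)$ is a smooth family of skew-adjoint operators in $\Psi^1$,
the equation $\partial_\tau W=YW$ has a unitary propagator. Its derivatives
of order $k\ge0$ in time and parameters are locally uniformly bounded from
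$H^l$ to $H^{l-k}$, for all $l$ \cite[Ch.~IV]{Ta}. Consequently all powers
of a formally self-adjoint operator in $\Psi^1$ are essentially
self-adjoint on $C^\infty$ \cite{Ch}.

(F2) If $Y\in\Psi^1$ is skew-adjoint with scalar principal symbol $iy$, and
$B\in\Psi^m$, then $e^{\tau Y}Be^{-\tau Y}$ is a smooth family in $\Psi^m$.
Its principal symbol is the pull-back of $\sigma(B)$ by a unitary lift to
$\pi^*E$ of the Hamiltonian flow $f_\tau$ of $y$. This is the classical
Egorov theorem (\cite[Ch.~VIII]{Ta}; see \cite{JS} for bundles), whose
proof by transport equations uses no ellipticity.

In this subsection the data may depend smoothly on an additional parameter
$z$ in a compact box. Expansions \eqref{e:expand} are then required to be
smooth in $z$ too. All the constructions are smooth in $z$, and all
constants are uniform in $z$.

\begin{lem}\label{l:conj}
Let $Y$ be as in \textup{(F2)}, with
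$\{y,\ell_j\}=\sum_kg_{jk}\ell_k$ for smooth functions $g_{jk}$. Then
conjugation by $e^{\tau Y}$ takes smooth families in $\fM$, or in $\fg$, to
families of the same kind, smooth also in $\tau$. This applies to smooth
families $Y$ in $\fg$. The logarithmic derivatives of an admissible family
are smooth families in $\fg$.
\end{lem}

\begin{proof}
The vector $\ell\circ f_\tau$ solves the linear equation
$\partial_\tau(\ell\circ f_\tau)=(g\circ f_\tau)(\ell\circ f_\tau)$. It is
therefore a smooth matrix times $\ell$, and (F2) gives the first claim. The
second follows from $\{\ell_j,\ell_k\}\in\cI$ and the Leibniz rule. For the
third, use in addition
$e^{-Y}\partial e^Y=\int_0^1e^{-\tau Y}(\partial Y)e^{\tau Y}d\tau$.
\end{proof}

Let $U$ be full, and let $V$ be an admissible family or a group as in
Lemma~\ref{l:conj}. We will often use this observation:
\begin{equation}\label{e:obs}
\text{expansions \eqref{e:expand} also exist with $V^{-1}Z_jV$ in place of
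$Z_j$.}
\end{equation}
To see it, expand $VQV^{-1}$ and conjugate back. It follows that
$U(u)V(v)$, $V(v)U(u)$ and $U(u)^{-1}$ are full when $V$ is admissible.

Since $UZ_j=\partial_{u_j}U$, integration by parts turns \eqref{e:expand}
into
\begin{equation}\label{e:parts}
\int UQB\,du=\Op_U\Big(C_0B-\sum_{j\ge1}\partial_{u_j}(C_jB)\Big).
\end{equation}

\begin{lem}\label{l:alg}
Let $K\in\Psi^{m,-\infty}$.

\textup{(1)} $K$ is bounded from $H^l$ to $H^{l-m}$, and
$K^*\in\Psi^{m,-\infty}$. Its products, on either side, with elements of
$\Psi^{m'}$ or $\Psi^{m',-\infty}$ lie in $\Psi^{m+m',-\infty}$. Its
products with elements of $\Gamma$ or $\fM$ lie in $\Psi^{m,-\infty}$.

\textup{(2)} Smoothing operators belong to $\Psi^{m,-\infty}$.

\textup{(3)} If $S\in\Psi^{m'}$ and $\WF(S)\cap N=\emptyset$, then $SK$ and
$KS$ are smoothing.
\end{lem}

\begin{proof}
Part (1) follows from (F1), (F2), \eqref{e:parts} and the identities
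\begin{gather*}
\Op_U(B)^*=\Op_{U^{-1}}(UB^*U^{-1}),\qquad
C\Op_U(B)=\Op_U(U^{-1}CUB),\\
\Op_U(B)\Op_V(B')=\Op_{UV}(V^{-1}BVB'),\qquad
V_0\Op_U(B)=\Op_{V_0U}(B),
\end{gather*}
where $V_0\in\Gamma$. If $R$ is smoothing and
$\varphi\in C_c^\infty(\Omega)$ has integral $1$, then
\begin{equation}\label{e:absorb}
R=\Op_U(\varphi U^{-1}R),
\end{equation}
which gives (2). For (3), choose $S_j\in\Psi^{m'-1}$ with principal symbol
$-i\sigma(S)\ell_j/\sum_k\ell_k^2$ and wave front set disjoint from $N$.
Then $S_0=S-\sum S_jT_j$ also has order $m'-1$ and wave front set disjoint
from $N$. We have $SK=\sum S_j(T_jK)+S_0K$ with $T_jK\in\Psi^{m,-\infty}$.
Iterating, we see that $SK$ gains any number of derivatives. For $KS$, take
adjoints.
\end{proof}

\begin{lem}\label{l:hyp}
Let $C_j(\tau,u)$, $0\le j\le n$, be smooth families in $\Psi^0$, defined
for $\tau\in[\tau_0,\tau_1]$ and $u\in\RR^n$, $|u|<R$. Suppose that
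$c_j=\sigma(C_j)$ is Hermitian for $j\ge1$. Let
$\rho:[\tau_0,\tau_1]\to(0,R)$ be smooth, with
\[
\rho'(\tau)\ge\sum_{j\ge1}\|c_j(\tau,u)\|_\infty
\qquad\text{for } |u|=\rho(\tau).
\]
Let $B^0$ be a smooth family in $\Psi^m$ supported in
$|u|\le\rho(\tau_0)$. Then there is a smooth family $B(\tau,u)$ in
$\Psi^m$, supported in $|u|\le\rho(\tau)$, such that $B(\tau_0)=B^0$ and
\[
\partial_\tau B-\sum_{j\ge1}\partial_{u_j}(C_jB)-C_0B
\]
is a smooth family of smoothing operators.
\end{lem}

\begin{proof}
Cut off the $C_j$ outside the ball of radius $\max\rho$. For each
$\nu\in S^*M$, the system
\[
\partial_\tau b=\sum_{j\ge1}\partial_{u_j}(c_jb)+c_0b+g
\]
on $\RR^n$ is symmetric hyperbolic for the Hilbert--Schmidt product. For
smooth compactly supported data it has a unique solution, smooth in all
variables and parameters \cite{Fr}. Suppose that $g$ and the initial value
vanish for $|u|\ge\rho(\tau)$. Then
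$e(\tau)=\int_{|u|\ge\rho(\tau)}|b|^2du$ satisfies
\[
e'\le Ce+\int_{|u|=\rho(\tau)}\Big(\sum_{j\ge1}\|c_j\|-\rho'\Big)|b|^2
\le Ce.
\]
So $b$ vanishes for $|u|\ge\rho(\tau)$ too.

Solve first with $g=0$ and initial value $\sigma(B^0)$. Extend $b$
homogeneously of degree $m$ and apply a fixed linear quantization. The
errors in the equation and in the initial condition have order $m-1$ and
satisfy the same support condition. Remove their principal symbols in the
same way, and continue. Take an asymptotic sum with frequency cutoffs
independent of $\tau$, $u$ and $z$; this preserves the supports. Finally
subtract the smoothing family $B(\tau_0)-B^0$, which is allowed because
$\rho$ is nondecreasing.
\end{proof}

The next lemma takes the place of the theorem on equivalence of phase
functions.

\begin{lem}\label{l:change}
Let $U(u)$ and $V(v)$ be admissible families, full near the origins of
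their parameter spaces, with $U(0)=V(0)=I$. For every $\delta>0$ there is
$\varepsilon>0$ with the following property. If $B$ is a smooth family in
$\Psi^m$ supported in $|u|\le\varepsilon$, then $\Op_U(B)=\Op_V(B')$ for a
smooth family $B'$ in $\Psi^m$ supported in $|v|\le\delta$.
\end{lem}

\begin{proof}
Let both families be full on balls of radius $R$, with logarithmic
derivatives $Z_j$ and $Z_k'$. For $w=(u,v)$, $|w|<R$, and $0\le\tau\le1$,
put
\[
W_\tau(w)=U((1-\tau)u)\,V(\tau v).
\]
The logarithmic derivatives of $W_\tau$ in $w$ are $(1-\tau)\hat Z_j$ and
$\tau\hat Z_k'$, where
\[
\hat Z_j=V(\tau v)^{-1}Z_j((1-\tau)u)V(\tau v),\qquad
\hat Z_k'=Z_k'(\tau v).
\]
By \eqref{e:obs}, each $T_i$ can be expanded in the $\hat Z_j$, and also in
the $\hat Z_k'$. Writing $T_i=(1-\tau)T_i+\tau T_i$, we see that $W_\tau$
is full, smoothly in $\tau\in[0,1]$. Moreover,
\[
W_\tau^{-1}\partial_\tau W_\tau=-\sum u_j\hat Z_j+\sum v_k\hat Z_k'.
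\]
Expand each $\hat Z_j$ and $\hat Z_k'$ with respect to the full family
$W_\tau$. This gives an expansion \eqref{e:expand} of
$W_\tau^{-1}\partial_\tau W_\tau$ in which
$\sum_{j\ge1}\|\sigma(C_j)\|_\infty\le L|w|$ for $|w|\le R/2$, with some
constant $L$. By \eqref{e:parts},
\[
\partial_\tau\Op_{W_\tau}(B_\tau)=\Op_{W_\tau}\Big(\partial_\tau B_\tau
-\sum_{j\ge1}\partial_{w_j}(C_jB_\tau)+C_0B_\tau\Big).
\]

Choose $\varepsilon$ with $2\varepsilon e^L\le\min(\delta,R/2)$, and a
function $\varphi(v)$ of integral $1$ supported in $|v|\le\varepsilon$.
Apply Lemma~\ref{l:hyp} with $\rho(\tau)=2\varepsilon e^{L\tau}$ and
initial value $B(u)\varphi(v)$. It gives $B_\tau$ for which the last
expression is smoothing. Integration in $\tau$ shows that $\Op_U(B)$
differs from $\Op_V(\int B_1(u,\cdot)\,du)$ by a smoothing operator. We
absorb that operator by \eqref{e:absorb}.
\end{proof}

\begin{lem}\label{l:normal}
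Let $U$ be a full admissible family independent of $z$, let
$B\in C_c^\infty(\Omega,\Psi^m)$, and let $0<\delta\le r$. Then $\Op_U(B)$
is a finite sum $\sum\Op_{U_\circ}(B_i)U(a_i)$, with $a_i\in\Omega$ and
$B_i$ supported in $|u|\le\delta$. In particular, every
$K\in\Psi^{m,-\infty}$ can be written as
\begin{equation}\label{e:normal}
K=\sum_i\Op_{U_\circ}(B_i)V_i,\qquad V_i\in\Gamma,\quad
\operatorname{supp}B_i\subset\{|u|\le\delta\}.
\end{equation}
\end{lem}

\begin{proof}
For $a\in\Omega$ the family $U^a(u)=U(a+u)U(a)^{-1}$ is full, $U^a(0)=I$,
and
\[
\Op_U(B)=\Op_{U^a}\big(U(a)B(a+\cdot)U(a)^{-1}\big)\,U(a).
\]
Lemma~\ref{l:change}, applied to $U^a$ and $U_\circ$, gives a radius
$\varepsilon_a$. Cover $\operatorname{supp}B$ by finitely many balls
$|u-a|<\varepsilon_a$ and use a partition of unity.
\end{proof}

We can now treat generators whose symbol is not scalar. No assumption is
made on the multiplicities of the eigenvalues.

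\begin{prop}\label{p:mult}
Let $Q(\tau)$, $0\le\tau\le1$, be a smooth family of skew-adjoint operators
in $\fM$. Let $W(\tau,\tau')$ be its propagator and $W=W(1,0)$. Then left
and right multiplication by $W$ and by $W^{-1}$ preserve
$\Psi^{m,-\infty}$. If $Q$ depends smoothly on $z$, they preserve smooth
families.
\end{prop}

\begin{proof}
Expand $U_\circ(u)^{-1}Q(\tau)U_\circ(u)$ as in \eqref{e:expand}. Let
$L\ge1$ bound $\sum_{j\ge1}\|\sigma(C_j)\|_\infty$ for $|u|\le2r$. Suppose
that $0\le\tau_1-\tau_0\le r/L$ and that $B^0$ is supported in $|u|\le r$.
Lemma~\ref{l:hyp}, with $\rho(\tau)=r+L(\tau-\tau_0)$, solves
\[
\partial_\tau B=C_0B-\sum_{j\ge1}\partial_{u_j}(C_jB),\qquad
B(\tau_0)=B^0,
\]
modulo smoothing operators. By \eqref{e:parts},
$(\partial_\tau-Q(\tau))\Op_{U_\circ}(B(\tau))$ is smoothing. By Duhamel's
formula and (F1), so is
\[
W(\tau_1,\tau_0)\Op_{U_\circ}(B^0)-\Op_{U_\circ}(B(\tau_1)).
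\]
In view of \eqref{e:normal}, left multiplication by $W(\tau_1,\tau_0)$
preserves the whole class $\Psi^{m,-\infty}$. The step $r/L$ does not
depend on the operator being multiplied, so finitely many steps give the
claim for $W$. The operator $W^{-1}$ is obtained in the same way from
$-Q(1-\tau)$. Right multiplication is handled by taking adjoints.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:class}(1)]
In Lemma~\ref{l:normal}, each $U(a_i)$ is a product of operators $e^Y$ with
$Y\in\fg$, so Proposition~\ref{p:mult} applies. The notion of a full
admissible family depends only on $\cI$.
\end{proof}

\subsection{The case of a pseudodifferential generator}

\begin{thm}\label{t:pdo}
Let $P\in\Psi^1$ be formally self-adjoint with basic principal symbol. If
$K(z)$ is a smooth family in $\Psi^{m,-\infty}$, then
$e^{itP}K(z)e^{-itP}$ is a family in $\Psi^{m,-\infty}$, smooth in $(t,z)$.
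\end{thm}

\begin{proof}
Write $P=P_0+Q$ with self-adjoint terms, where $Q\in\fM$ and $P_0$ has a
scalar principal symbol $h$ with $\{h,\ell_j\}\in\cI$. Let $\Phi_t^0$ be
conjugation by $e^{itP_0}$. Fix any $t_0>0$ and regard $t\in[-t_0,t_0]$ as
a parameter.

By Lemma~\ref{l:conj}, $\Phi_t^0(T_j)$ is a smooth family in $\fg$. Hence
\[
U_t(u)=\Phi_t^0(U_\circ(u))
=e^{u_1\Phi_t^0(T_1)}\cdots e^{u_d\Phi_t^0(T_d)}
\]
is admissible. By \eqref{e:obs} it is full on $|u|<3r$, smoothly in $t$,
and $U_t(0)=I$. Lemma~\ref{l:change}, applied to $U_t$ and $U_\circ$ with
$\delta=r$, gives a radius $\varepsilon\le r$ independent of $t$. Write $K$
in the form \eqref{e:normal} with supports in $|u|\le\varepsilon$. Then
\[
\Phi_t^0(K)=\sum_i\Op_{U_t}\big(\Phi_t^0(B_i)\big)\,\Phi_t^0(V_i).
\]
In each term the first factor is a smooth family in $\Psi^{m,-\infty}$, by
(F2) and the choice of $\varepsilon$. The second is a product of operators
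$e^{\tau\Phi_t^0(T_j)}$. By Proposition~\ref{p:mult}, $\Phi_t^0(K)$ is a
smooth family in $\Psi^{m,-\infty}$.

Next, $W(t)=e^{itP_0}e^{-itP}$ satisfies $W'=-i\Phi_t^0(Q)W$. So $W(t)$ is
the propagator from $\tau=0$ to $\tau=1$ of $-it\,\Phi^0_{\tau t}(Q)$, which
is a smooth family in $\fM$ by Lemma~\ref{l:conj}. Since
\[
e^{itP}Ke^{-itP}=W(t)^{-1}\Phi_t^0(K)W(t),
\]
another application of Proposition~\ref{p:mult} finishes the proof.
\end{proof}

\subsection{The general case}
Let $D$ be as in Theorem~\ref{t:main}, and put $A=\langle D\rangle$ and
$a=\sigma(D^2)$. Choose $C\in\Psi^1$ with $\WF(C)\cap N=\emptyset$ that is
elliptic wherever $\sigma(D)$ is not invertible. Put
\[
S=C^*C,\qquad P=(A^2+S)^{1/2}.
\]
The operator $A^2+S\ge I$ has positive definite principal symbol. By
Seeley's theorem \cite{Se}, $P$ is an elliptic operator in $\Psi^1$. Near
$N$ we have $\sigma(P)=a^{1/2}$, $\bar a>0$, and
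\[
a^{1/2}-\bar a^{1/2}=(a-\bar a)(a^{1/2}+\bar a^{1/2})^{-1},\qquad
\{\bar a^{1/2},\ell_j\}=\tfrac12\bar a^{-1/2}\{\bar a,\ell_j\}.
\]
Thus $\sigma(P)$ is basic. We define
\[
K(t)=e^{itP}Ke^{-itP}.
\]
By Theorem~\ref{t:pdo}, this is a smooth family in $\Psi^{m,-\infty}$.

We have $K=KP^{-2}A^2+KP^{-2}S$, and the last term is smoothing by
Lemma~\ref{l:alg}. By iteration, $K-KP^{-2k}A^{2k}$ is smoothing for every
$k$. So $K$ maps $\cH^\infty$ continuously to $C^\infty$, and $\Phi_t(K)$
is a continuous operator on $\cH^\infty$. Identities between such operators
can be checked on the dense subspace $C^\infty$.

Fix $s\ge0$ and numbers $\omega(s)<\omega<\omega'<1$. Let $\cT_s$ be the
space of operators $T$ such that $D^jT:H^l\to H^s$ is bounded for all
$j\ge0$ and $l\in\RR$, with these norms as seminorms. The embedding
$H^{-s}\to H^l$ is of trace class for $l<-s-\dim M$. Hence
$\cT_s\subset\cR_s$ continuously. The space $\cR_s$ is stable under
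adjoints. Right multiplication by $e^{\pm itP}$ preserves smooth families
in $\cT_s$, by (F1).

\begin{lem}\label{l:funct}
The operators $\mu^2(A^2+\mu^2)^{-1}$, $\mu\ge0$, are uniformly bounded in
$H^s$. Left multiplication by $e^{itA}$ takes smooth families in $\cT_s$,
or in $\cR_s$, to families of the same kind, smooth also in $t$.
\end{lem}

\begin{proof}
With $\beta=(1+\mu^2)^{1/2}$ we have
\[
(A^2+\mu^2)^{-1}=\frac1{2\beta}\int e^{-\beta|\tau|}e^{i\tau D}d\tau.
\]
Its norm in $H^s$ is at most a constant times
$\beta^{-1}(\beta-\omega)^{-1}$, which gives the first claim.

The function $\sqrt{1+\lambda^2}$ is holomorphic for
$|\operatorname{Im}\lambda|<1$, and its imaginary part is bounded on the
strip $|\operatorname{Im}\lambda|\le\omega'$. Put
$g_t(\lambda)=e^{it\sqrt{1+\lambda^2}}(1+\lambda^2)^{-k}$. If
$n+2\le2k$, then $\partial_t^ng_t=O((1+|\lambda|)^{-2})$ on this strip. By
a shift of contour, its Fourier transform is $O(e^{-\omega'|\tau|})$. So
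$\partial_t^ng_t(D)$ is bounded in $H^s$, locally uniformly in $t$. The
second claim follows, because $D^je^{itA}T=g_t(D)(I+D^2)^kD^jT$ and $k$ is
arbitrary.
\end{proof}

\begin{lem}\label{l:root}
If $K$ is a smooth family in $\Psi^{m,-\infty}$, then $(P-A)K$ is a smooth
family in $\cT_s$.
\end{lem}

\begin{proof}
Put $G_\mu=(P^2+\mu^2)^{-1}$, and use the norm $\|P^lf\|$ on $H^l$. Then
$G_\mu$ has norm at most $(1+\mu^2)^{-1}$ in $H^l$, and at most $1$ from
$H^l$ to $H^{l+2}$. We claim that
\begin{equation}\label{e:res}
\|S'G_\mu K\|_{H^l\to H^{l-m-n+k}}=O\big((1+\mu^2)^{-1}\big)
\end{equation}
for all $l$, all integers $k\ge0$, and all $S'\in\Psi^n$ with
$\WF(S')\cap N=\emptyset$. This is clear for $k=0$. Choose $\chi\in\Psi^0$
with scalar principal symbol such that $\WF(\chi)\cap N=\emptyset$ and
$S'(I-\chi)$ is smoothing. Then
\[
S'G_\mu K=S'(I-\chi)G_\mu K+S'G_\mu\chi K+S'G_\mu[P^2,\chi]G_\mu K.
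\]
The first two terms satisfy \eqref{e:res} for every $k$, since $\chi K$ is
smoothing. In the third, $[P^2,\chi]$ has order $1$ and wave front set
disjoint from $N$, and $S'G_\mu$ has order $n-2$ uniformly in $\mu$. So the
claim for $k$ implies the claim for $k+1$.

The formula $\lambda=\frac2\pi\int_0^\infty
\lambda^2(\lambda^2+\mu^2)^{-1}d\mu$, $\lambda>0$, and the resolvent
identity give, on smooth sections,
\[
D^j(P-A)K=\frac2\pi\int_0^\infty
\mu^2(A^2+\mu^2)^{-1}D^jSG_\mu K\,d\mu.
\]
By \eqref{e:res} and Lemma~\ref{l:funct}, the integral converges in norm
from any $H^l$ to $H^s$. The bounds are locally uniform in the parameters,
and they apply equally to all parameter derivatives of $K$. Taylor's
formula then gives smoothness in $\cT_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Only the statement about the remainder is left. By Duhamel's formula,
\[
T_K(t):=(e^{itA}-e^{itP})K
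=i\int_0^te^{i(t-\tau)A}(A-P)K(\tau)e^{i\tau P}d\tau.
\]
By Lemmas \ref{l:funct} and \ref{l:root}, this is a smooth family in
$\cT_s$. The same holds for $K^*$. Finally,
\[
\Phi_t(K)-K(t)=\big(e^{itA}T_K(t)^*\big)^*
+\big(T_{K^*}(t)e^{-itP}\big)^*,
\]
and both terms are smooth families in $\cR_s$.
\end{proof}

\subsection{Evolution of symbols}
We begin with an arbitrary singular foliation. Let $K=\Op_U(B)$ with $U$
full and leafwise, and write $P=P_0+Q$ as in the proof of
Theorem~\ref{t:pdo}. Since $[P_0,T_j]\in\fM$ and
\[
e^{-\tau T_j}P_0e^{\tau T_j}-P_0
=\int_0^\tau e^{-\theta T_j}[P_0,T_j]e^{\theta T_j}d\theta,
\]
the family $U^{-1}PU-P_0$ is smooth in $\fM$. Take expansions
\[
i(U^{-1}PU-P_0)=\sum Z_jC_j+C_0,\qquad iQ=\sum Z_jC_j'+C_0',
\]
and define
\[
\cL B=i[P_0,B]+\sum_{j\ge1}\Big(\partial_{u_j}(BC_j'-C_jB)
+[Z_j,B]C_j'\Big)+C_0B-BC_0'.
\]
The principal symbols $h$ of $P_0$ and $i\zeta_j$ of $Z_j$ are scalar. So
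$\cL$ preserves orders and induces a first order differential operator
$\cL_0$ on principal symbols. Up to terms of order zero,
\[
\cL_0b=H_hb+\sum_{j\ge1}\Big((\partial_{u_j}b+H_{\zeta_j}b)\,\sigma(C_j')
-\sigma(C_j)\,\partial_{u_j}b\Big),
\]
where $H$ denotes the Hamiltonian vector field. Thus $\partial_tb=\cL_0b$
is a symmetric hyperbolic system on $\Omega\times S^*M$. By finite
propagation speed, for small $|t|$ it has a solution $b(t)$ with
$b(0)=\sigma(B)$ and with support in a fixed compact subset of
$\Omega\times S^*M$.

\begin{prop}\label{p:ampl}
For these $t$, let $B(t)$ be a smooth family in $\Psi^m$, with fixed
compact support in $\Omega$, such that $\sigma(B(t))=b(t)$ and $B(0)=B$.
Then $K(t)-\Op_U(B(t))\in\Psi^{m-1,-\infty}$.
\end{prop}

\begin{proof}
We have
\[
i[P,UB]=U\big(i(U^{-1}PU-P_0)B+i[P_0,B]-iBQ\big).
\]
Writing $BZ_j=Z_jB-[Z_j,B]$ and integrating by parts, we get
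$i[P,\Op_U(B)]=\Op_U(\cL B)$. Hence
$R(t)=\partial_t\Op_U(B(t))-i[P,\Op_U(B(t))]$ is a smooth family in
$\Psi^{m-1,-\infty}$. By Theorem~\ref{t:pdo},
\[
\Op_U(B(t))-K(t)=\int_0^te^{i(t-\tau)P}R(\tau)e^{-i(t-\tau)P}d\tau
\in\Psi^{m-1,-\infty}.\qedhere
\]
\end{proof}

By the group property, this describes the evolution near any moment of
time. We now pass to foliated coordinates.

\begin{lem}\label{l:local}
Let $(x_0,y_0)$ be a point in a foliated chart of $M_{\rm reg}$.

\textup{(1)} If $B$ is supported close enough to $u=0$, and the kernels of
the $B(u)$ are supported close enough to $(x_0,y_0)$ in both variables,
then $\Op_{U_\circ}(B)$ is elementary in this chart.

\textup{(2)} An elementary operator in this chart whose symbol is supported
close enough to $(x_0,x_0,y_0)$ belongs to $\Psi^{m,-\infty}$.
\end{lem}

\begin{proof}
Locally $U_\circ(u)f(x,y)=J(u,x,y)f(\phi(u,x,y),y)$, where $J$ is an
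invertible matrix and $\phi(0,x,y)=x$. The $X_j$ span the tangent space of
the leaf. So we can split $u=(u',u'')$, $u'\in\RR^p$, in such a way that
$\partial\phi/\partial u'$ is invertible near $(0,x_0,y_0)$. Replace $u'$
by $x''=\phi(u,x,y)$. If $b$ is the complete symbol of $B$, we obtain
\eqref{e:elem} with
\begin{gather*}
k(x,x',y,\eta)=(2\pi)^{-p}\int e^{i(x''-x')\xi}\,
\tilde b(x,x'',y,\xi,\eta)\,dx''d\xi,\\
\tilde b=\int J(u,x,y)\,b(u,x'',y,\xi,\eta)\,
\Big|\det\frac{\partial u'}{\partial x''}\Big|\,du''.
\end{gather*}
The integral in $x''$ decreases rapidly in $\xi$. Taylor's formula at
$\xi=0$ shows that $k$ is a classical symbol of order $m$, with
\begin{equation}\label{e:kexp}
k\sim\sum_\alpha\frac1{\alpha!}(-D_{x'})^\alpha\partial_\xi^\alpha
\tilde b(x,x',y,0,\eta).
\end{equation}
This proves (1).

For (2), let $\theta(\xi,\eta)$ be a classical symbol of order $0$ that is
supported in $|\xi|\le|\eta|$ and equals $1$ for $2|\xi|\le|\eta|$,
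$|\eta|\ge1$. Let $\varphi(u'')$ have integral $1$ and support close to
$0$. For fixed $u''$, both $(x,x'',y)$ and $(u',x'',y)$ are local
coordinate systems. So, given $k$, the formula
\[
b(u,x'',y,\xi,\eta)=\varphi(u'')\,J^{-1}
\Big|\det\frac{\partial u'}{\partial x''}\Big|^{-1}
k(x,x'',y,\eta)\,\theta(\xi,\eta)
\]
defines a smooth family of classical symbols in $(\xi,\eta)$, with
$\tilde b=k\theta$. By \eqref{e:kexp}, the corresponding operator
$\Op_{U_\circ}(B)$ differs from the given one by a smoothing operator.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:class}(2)]
An element of $\Gamma$ covers the end of a leafwise isotopy, so it carries
each foliated chart to a compatible one. Its product with an elementary
operator is therefore elementary. Now \eqref{e:normal} with small $\delta$,
a partition of unity on $M$, and Lemma~\ref{l:local}(1) show that
$\Psi^{m,-\infty}$ is contained in the class of \cite{K97}. They also show
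that a smooth family, on a compact box, is represented in finitely many
fixed pairs of charts by symbols depending smoothly on the parameter.

Conversely, let $K$ be elementary, and let $(x_0,x_0',y_0)$ lie in the
support of its symbol, which we may take compact in $(x,x',y)$. This point
represents a leafwise path. Nearby points of a plaque are joined by the
diffeomorphism underlying some $U_\circ(u)$ with $u$ small. Subdividing the
path, we find $V\in\Gamma$ whose underlying diffeomorphism joins its
endpoints and induces its holonomy. If the symbol of $K$ is cut off to a
small neighborhood of $(x_0,x_0',y_0)$, then $VK$ is, up to a smoothing
operator, of the kind considered in Lemma~\ref{l:local}(2). A partition of
unity in $(x,x',y)$ and Lemma~\ref{l:alg} give $K\in\Psi^{m,-\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
The mean of $\langle\nu,X\rangle^2$ over the set $\{h\le1\}$ in a fiber of
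$N$ defines a holonomy invariant metric on the normal bundle. So $\cF$ is
Riemannian, and $G$ is Hausdorff \cite{Wi}.

Let $p_1+p_0+\cdots$ be the complete symbol of $P$ in a foliated chart.
Near $N$, the operators $P^2$ and $D^2+I$ have the same complete symbol. At
$\xi=0$ we get $p_1=h$, $\partial_xp_1=0$ and $\partial_{\xi_j}p_1=v_j$,
while $\partial_yp_1$ and $\partial_\eta p_1$ are scalar. So the matrix
Poisson bracket $\{p_1,p_1\}$ vanishes there, and the product rule for
subprincipal symbols gives $a_{sub}=2h\,p_{sub}$. By the definition of the
subprincipal symbol,
\[
p_{sub}=p_0-\frac1{2i}\Big(\sum_j\partial_{x_j}v_j
+\sum_l\partial_{y_l}\partial_{\eta_l}h\Big)\qquad\text{at }\xi=0.
\]
This matrix is Hermitian because $P$ is self-adjoint.

Let $K$ be elementary with complete symbol $k$. The composition formulas
(cf.\ \cite[\S4]{K07}) show that $PK$ and $KP$ are elementary modulo
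smoothing operators. Modulo symbols of order $m-1$,
\begin{align*}
k_{PK}&=hk+\partial_\eta h\cdot D_yk+\sum_jv_jD_{x_j}k+p_0k,\\
k_{KP}&=hk+\partial_\eta k\cdot D_yh-\sum_jD_{x_j'}(kv_j')+kp_0'.
\end{align*}
Here $p_0$ is taken at $\xi=0$, and $h$ is the same in both charts by
holonomy invariance. Subtract, and substitute the expression for $p_0$. We
find that the symbol of order $m$ of $i[P,K]$ is the right-hand side of
\eqref{e:transport} applied to $\sigma(K)$. In particular, that side is
independent of the charts.

Since $\partial_tK(t)=i[P,K(t)]$, the symbol $k(t)$ solves
\eqref{e:transport}. It has the stated smoothness and support by the
preceding proof.

For uniqueness, restrict \eqref{e:transport} to the hypersurface $h=1$ in
$G_{\cF_N}$, to which $H_h$ is tangent. The coefficients of the derivatives
are Hermitian for the Hilbert--Schmidt product. So the difference $k$ of
two solutions with supports in a fixed compact set satisfies
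$\big|\partial_t\|k\|^2_{L^2}\big|\le C\|k\|^2_{L^2}$, and it vanishes by
Gronwall's inequality.
\end{proof}

\section{Necessity of the assumptions}

\subsection{Existence of the noncommutative geodesic flow}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Theorem~\ref{t:main} and the inclusions $\cR_0\subset\cK\subset\fA$ show
that (a) implies (b). Clearly (b) implies (c).

To deduce (d) from (c), we first check that $\fA$ is separable. The norm
closure of $\Psi^0$ is separable. Hence so is the set of operators
$K=\Op_{U_\circ}(B)$ of order $0$ with $B$ supported in $|u|\le r$. For
each such $K$ and each of the countably many sequences $j_1,\dots,j_n$, the
map
\[
(\tau_1,\dots,\tau_n)\mapsto Ke^{\tau_1T_{j_1}}\cdots e^{\tau_nT_{j_n}}
\]
is norm continuous by Proposition~\ref{p:mult}. Separability now follows
from \eqref{e:normal}.

We use a standard Baire category argument. Let $\{K_n\}$ be dense in $\fA$,
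and let $K\in\fA$ and $\varepsilon>0$. The sets
$\{t:\|\Phi_t(K)-K_n\|\le\varepsilon\}$ are closed, since $\Phi_t(K)$ is
strongly continuous. By (c) they cover an interval, so one of them contains
an interval. For $t,t'$ in the latter,
\[
\|\Phi_{t-t'}(K)-K\|=\|\Phi_t(K)-\Phi_{t'}(K)\|\le2\varepsilon.
\]
This proves (d).

Now assume (d), and let $\cF$ be reduced. Put $a=\sigma(D^2)\ge0$ and
\[
F_\hbar=(I+\hbar^2\langle D\rangle^2)^{-1}
=\frac12\int e^{-|t|}e^{it\hbar\langle D\rangle}dt.
\]
For $K\in\fA$, dominated convergence gives
\begin{equation}\label{e:comm}
\|[F_\hbar,K]\|\le\frac12\int e^{-|t|}\|\Phi_{\hbar t}(K)-K\|\,dt\to0
\qquad(\hbar\to0).
\end{equation}
Work near a point $(x_0,y_0)$ in a foliated chart of $M_{\rm reg}$. Fix
$\eta\ne0$, and put $e_\hbar=e^{iy\eta/\hbar}$ and
$g(x,y)=(1+a(x,y,0,\eta))^{-1}$. For smooth $f$ with compact support in the
chart,
\[
(I+\hbar^2\langle D\rangle^2)(e_\hbar gf)=e_\hbar f+O_{L^2}(\hbar),
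\]
and therefore $F_\hbar(e_\hbar f)=e_\hbar gf+O_{L^2}(\hbar)$. Let
\[
Kf(x,y)=\int k(x,x',y)f(x',y)\,dx',
\]
where $k$ is any smooth matrix function supported close to
$(x_0,x_0,y_0)$. By Lemma~\ref{l:local}(2), $K\in\Psi^{0,-\infty}$. It
commutes with multiplication by $e_\hbar$. So \eqref{e:comm} gives
$gKf=K(gf)$, that is,
\[
g(x,y)k(x,x',y)=k(x,x',y)g(x',y).
\]
Since $k$ is arbitrary, $a(x,y,0,\eta)$ is scalar and locally independent
of $x$. Put $\bar a=\operatorname{tr}a/\operatorname{rank}E$. On $\xi=0$
the Hamiltonian field of $\ell_j$ is a combination of the
$\partial_{x_i}$. Hence $a-\bar a$ and $\{\bar a,\ell_j\}$ vanish on
$N\cap T^*M_{\rm reg}$. As $\cF$ is reduced, they lie in $\cI$, which is
(a).
\end{proof}

\subsection{Regularity of the remainder}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Let $\Lambda=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$,
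with eigenvalues $e^{\pm\kappa}$, $\kappa>0$. Let $M$ be its mapping torus.
Functions on $M$ are functions on $(\RR^2/\ZZ^2)\times\RR$ such that
$f(x,y+1)=f(\Lambda x,y)$. We identify them with half-densities by means of
$dx\,dy$. Foliate $M$ by the tori $y={\rm const}$, and let
$D=-i\partial_y$. The assumptions of Theorem~\ref{t:main}, and those of
\cite{K05}, are satisfied.

Let $\partial_\pm$ be the derivatives along eigenvectors of $\Lambda$. The
fields $\partial_y$ and $e^{\mp\kappa y}\partial_\pm$ form a global frame
on $M$. The translation $e^{itD}$ multiplies them by constants not
exceeding $e^{\kappa|t|}$. So $\omega(s)\le\kappa s$ for integers $s\ge0$,
and by interpolation for all $s\ge0$.

Fix $0\ne n\in\ZZ^2$. The formula
\[
Jv(x,y)=\sum_{j\in\ZZ}v(y-j)\,e^{2\pi i\langle\Lambda^jn,x\rangle}
\]
defines an isometry $J:L^2(\RR)\to L^2(M)$ commuting with translations in
$y$. The eigenlines of $\Lambda$ are irrational, so
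$|\Lambda^jn|\ge c\,e^{\kappa|j|}$ with $c>0$. Therefore $Jv\in H^s$
implies $e^{\kappa s|y|}v\in L^2(\RR)$. The Fourier transform $\hat v$ then
extends holomorphically to the strip $|\operatorname{Im}\eta|<\kappa s$.

Take $0\ne v\in C_c^\infty(\RR)$ and the smoothing operator
$K=\langle\cdot,Jv\rangle Jv$. Then
\[
\Phi_t(K)=\langle\cdot,Jv_t\rangle Jv_t,\qquad
\hat v_t(\eta)=e^{it\sqrt{1+\eta^2}}\,\hat v(\eta).
\]
Let $t\ne0$ and $1<\kappa s<1+\varepsilon$, so that
$\omega(s)<1+\varepsilon$. If $Jv_t\in H^s$, then
$e^{it\sqrt{1+\eta^2}}=\hat v_t/\hat v$ extends meromorphically to a
neighborhood of $\eta=i$. Continuation around $i$ changes the sign of the
root, which forces $e^{2it\sqrt{1+\eta^2}}\equiv1$, a contradiction.

Thus $\Phi_t(K)$ does not map $C^\infty$ into $H^s$. Every
$K'\in\Psi^{m,-\infty}$ preserves $C^\infty$, so $\Phi_t(K)-K'\notin\cR_s$
for any such $K'$.
\end{proof}

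\end{document}
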